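\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{clm}{Claim}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\dT}{d\mathcal{T}}
\newcommand{\dcT}{dc\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{The splitting of sets of pointwise recurrence\\ via local dynamical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
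In this paper, we show that every set of pointwise recurrence in $\N$ can be partitioned into infinitely many sets of pointwise recurrence, and that the same is true for dynamically thick sets. This answers a question of Glasscock and Le. Both statements follow from a partition theorem that holds for every set of positive integers and treats all minimal systems at once. The proof combines A) localization along minimal idempotents, as used by Blahodatna, Detmold, Glasscock, and Le to study $\Delta^*$ sets, with B) a new coloring, every localization of which matches it on one thick set and is opposite to it on another. The results extend to a class of countable groups that includes the infinite abelian and residually finite ones.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about two families of subsets of $\N = \{1,2,\ldots\}$ that are defined by minimal dynamics. We fix the vocabulary first and give the context afterwards.

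Let $T$ be a continuous self-map of a compact Hausdorff space $X$. The system $(X,T)$ is \emph{minimal} if all of its orbits are dense. For $x \in X$ and $U \subseteq X$, put $R(x,U) = \{n \geq 0 : T^n x \in U\}$. A set $A \subseteq \N$ is \emph{dynamically thick} if it meets $R(x,U)$ whenever $(X,T)$ is minimal, $x \in X$, and $U$ is non-empty and open. It is a \emph{set of pointwise recurrence} if it meets those sets $R(x,U)$ for which, in addition, $x \in U$. We write $\dT$ and $\dcT$ for these two families. A set is \emph{syndetic} if it has bounded gaps, \emph{thick} if it contains arbitrarily long intervals, and \emph{piecewise syndetic} if it is the intersection of a syndetic set with a thick set.

\subsection{The splitting problem in the integers}

Sets of pointwise recurrence were named by Host, Kra, and Maass \cite{HKM}. Dynamically thick sets are the ``dense orbit sets'' of Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ}. Thick sets belong to both families, and so do some much less obvious sets. For example, if $p_1, p_2, \ldots$ are distinct primes and $H_1, H_2, \ldots$ are thick, then $\bigcup_i \big(H_i \cap (p_i\N + 1)\big)$ is dynamically thick \cite{GL}.

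A family has the \emph{splitting property} if each of its members is a disjoint union of two members. The families of sets of topological, measurable, and Bohr recurrence all have this property; see \cite{BG,Forrest} and the account in \cite[Section 1.2.3]{GL}. Glasscock and Le asked whether the pointwise notions do.

\begin{question}[{\cite[Question 1.4]{GL}}]
\label{quest_splitting}
Do the families $\dcT$ and $\dT$ have the splitting property?
\end{question}

The classical proofs of splitting cut $\N$ into rapidly growing intervals and hand these to the two pieces in turn. Each interval is made long enough to deal with one more compact collection of systems, so the method needs countably many such collections to suffice. Glasscock and Le made this precise: a family splits if its dual is $\sigma$-compact. They also proved that the duals of $\dcT$ and $\dT$ are not $\sigma$-compact \cite[Theorem E]{GL}, which puts Question \ref{quest_splitting} out of reach of that method. The only later result that we know of on partitions of these sets points in the opposite direction. Li and Yang \cite[Theorem 5.10]{LY} show that a set of pointwise recurrence in a countable group can be cut into two pieces, neither of which is a set of pointwise recurrence.

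Our main result answers both parts of Question \ref{quest_splitting} in the affirmative.

\begin{Maintheorem}
\label{mainthm_splitting}
Every set of pointwise recurrence in $\N$ can be partitioned into infinitely many sets of pointwise recurrence. Every dynamically thick subset of $\N$ can be partitioned into infinitely many dynamically thick sets.
\end{Maintheorem}

\subsection{One partition for all minimal systems}

The partition that we construct makes no use of the recurrence properties of the set being partitioned. Given a system $X$, a point $x \in X$, and a set $A$, define the \emph{essential limit set} of $x$ along $A$ to be
\begin{equation}
\label{eqn_limit_set}
\Lambda(x,A) = \big\{ z \in X : A \cap R(x,U) \text{ is piecewise syndetic for all open } U \ni z \big\}.
\end{equation}

\begin{Maintheorem}
\label{mainthm_universal}
Every set $A \subseteq \N$ has a partition $A = A_1 \cup A_2 \cup \cdots$ such that for all minimal systems $(X,T)$, all $x \in X$, and all $i \in \N$,
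\[\Lambda(x,A_i) = \Lambda(x,A).\]
\end{Maintheorem}

Loosely speaking, \emph{every set can be cut into pieces that no minimal system can tell apart from the whole}. Theorem \ref{mainthm_splitting} follows because, by a theorem of Glasscock and Le, dynamically thick sets and sets of pointwise recurrence meet the relevant visit time sets in piecewise syndetic sets.

\subsection{The local dynamical structure of colorings}

Our starting point is an idea from the work of Blahodatna, Detmold, Glasscock, and Le \cite{BDGL} on the local Bohr structure of $\Delta^*$ sets. Given a $0$-$1$ sequence $a$, they replace it by the limit $va$ of its shifts along a minimal idempotent ultrafilter $v$. We call $va$ a \emph{localization} of $a$. It is uniformly recurrent, and it agrees with $a$ on a thick set \cite[Lemma 5.3]{BDGL}; this is a form of the Auslander--Ellis theorem. A statement about an arbitrary set can therefore be proved in a minimal system and then carried back along a thick set.

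We apply this to a set $A$, with indicator function $a$, together with a $2$-coloring $c$. Suppose that $x$ visits $U$ along a piecewise syndetic subset of $A$. After localizing, we obtain a syndetic set of visit times on which $va = 1$ and $vc$ is constant. Carrying these times back along the thick set of agreement gives visits in one color class of $A$. To reach the other class, we need a second thick set on which $va$ still agrees with $a$ but $vc$ is opposite to $c$. The idempotent $v$ depends on $x$, so one coloring has to work for every $v$. This can always be arranged.

\begin{Maintheorem}
\label{mainthm_coloring}
Let $\N_0 = \N \cup \{0\}$ and $a \in \{0,1\}^{\N_0}$. There exists $c \in \{0,1\}^{\N_0}$ such that for every non-principal idempotent ultrafilter $v$ on $\N_0$, both of the following sets are thick:
\[\big\{ n : (va)(n) = a(n),\ (vc)(n) = c(n) \big\}, \qquad \big\{ n : (va)(n) = a(n),\ (vc)(n) \neq c(n) \big\}.\]
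\end{Maintheorem}

The first set is thick for any $c$, by the argument in \cite{BDGL}. The thickness of the second set is what is new. The coloring $c$ is built from dyadic blocks in the manner of Keane's generalized Morse sequences \cite{Keane}, except that the sign placed between the two halves of a block depends on the word that the block carries. This dependence lets us run a separate diagonalization for each of continuum many sequences, and it takes the place of $\sigma$-compactness.

\subsection{Splitting in countable groups}

The definitions above make sense for actions of a countable group $G$, with sets of pointwise recurrence taken to be subsets of $G \setminus \{e\}$. A point of a $G$-system is \emph{distal} if it is proximal to no other point in its orbit closure. We say that $G$ \emph{has a free distal point} if some $G$-system contains a distal point with trivial stabilizer. If $G$ embeds in a compact group, then the translation action provides such a point. This covers all abelian groups and all residually finite groups.

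\begin{Maintheorem}
\label{mainthm_groups}
Let $G$ be a countably infinite group with a free distal point. Theorems \ref{mainthm_splitting}, \ref{mainthm_universal}, and \ref{mainthm_coloring} hold with $G$ in place of $\N$ and $\N_0$.
\end{Maintheorem}

\subsection{Outline}

Section \ref{sec_prelims} contains the preliminaries, including the block systems that allow us to treat $\N_0$ and groups together. We construct the coloring and prove Theorem \ref{mainthm_coloring} in Section \ref{sec_coloring}, and we deduce Theorems \ref{mainthm_splitting} and \ref{mainthm_universal} in Section \ref{sec_splitting}. Theorem \ref{mainthm_groups} is proved in Section \ref{sec_groups}. Some questions that remain open are recorded in Section \ref{sec_open}.

\section{Preliminaries}
\label{sec_prelims}

\subsection{Sets and semigroups}

Throughout, $S$ is either $(\N_0,+)$ or a countably infinite group. In both cases we write the operation multiplicatively and denote the identity by $e$. Note that $S$ is cancellative. We identify $\{0,1\}$ with $\Z/2\Z$.

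A set $A \subseteq S$ is \emph{syndetic} if there is a finite $F \subseteq S$ such that $Fg \cap A \neq \emptyset$ for all $g \in S$. It is \emph{thick} if for every finite $F \subseteq S$ there is $g \in S$ with $Fg \subseteq A$. It is \emph{piecewise syndetic} if it is the intersection of a syndetic set with a thick set. Equivalently, $F^{-1}A = \{g : Fg \cap A \neq \emptyset\}$ is thick for some finite $F$. The family of piecewise syndetic sets is upward closed and partition regular, and it contains no finite set. See \cite[Section 4.4]{HS} for these facts.

\subsection{Topological dynamics}

An \emph{$S$-system} is a non-empty compact Hausdorff space $X$ on which $S$ acts by continuous maps, with $e$ acting as the identity. We put $R(x,U) = \{s \in S : sx \in U\}$ and define $\Lambda(x,A)$ by \eqref{eqn_limit_set}. A point $x$ is \emph{uniformly recurrent} if $\overline{Sx}$ is minimal. If $x$ is uniformly recurrent and $U$ is open, then $R(x,U)$ is either empty or syndetic.

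The space $\{0,1\}^S$ is an $S$-system under the shift $(s\omega)(t) = \omega(ts)$. For $i \in \{0,1\}$, let $[i]$ be the clopen set $\{\omega : \omega(e) = i\}$, so that $R(\omega,[i]) = \{s : \omega(s) = i\}$. Products of systems carry the diagonal action.

It makes no difference to $\dT$ and $\dcT$ whether systems are required to be metrizable. Indeed, given a point $z$ in an open set $U \subseteq X$, choose a continuous $\varphi: X \to [0,1]$ that equals $1$ at $z$ and vanishes off $U$. The map $x \mapsto (\varphi(tx))_{t \in S}$ sends $X$ onto a metrizable factor, and the image of $z$ has a neighborhood whose preimage is contained in $U$.

\subsection{Ultrafilters and dynamics}

Let $\beta S$ be the compact right-topological semigroup of ultrafilters on $S$. An ultrafilter is \emph{minimal} if it lies in a minimal left ideal of $\beta S$. For $p \in \beta S$ and a point $x$ of an $S$-system, $px$ denotes the limit of $sx$ along $p$. We will use the following standard facts, for which see \cite[Chapters 2, 4, and 19]{HS}.

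\begin{lemma}
\label{lemma_ultrafilters}
Let $X$ be an $S$-system, $x \in X$, $U \subseteq X$, and $p, q \in \beta S$.
\begin{enumerate}
\item The map $p \mapsto px$ is continuous, and $p(qx) = (pq)x$. If $U$ is open and $px \in U$, then $R(x,U) \in p$. If $R(x,U) \in p$, then $px \in \overline{U}$.
\item Minimal left ideals are closed, and every non-empty closed subsemigroup of $\beta S$ contains an idempotent. If $q$ and an idempotent $v$ lie in the same minimal left ideal, then $qv = q$.
\item If $p$ is minimal, then $px$ is uniformly recurrent. If $p$ is idempotent, then $px$ is proximal to $x$.
\item A set is piecewise syndetic if and only if it belongs to a minimal ultrafilter. A syndetic set belongs to some ultrafilter in each minimal left ideal.
\end{enumerate}
\end{lemma}

\subsection{Block systems}

The next definition records what we need to know about dyadic intervals. Nested marker structures of this kind are a familiar tool in symbolic dynamics; compare the blueprints of Gao, Jackson, and Seward \cite{GJS}.

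\begin{definition}
\label{def_blocks}
A \emph{block system} on $S$ consists of finite sets $\{e\} = F_0 \subsetneq F_1 \subsetneq \cdots$ with union $S$ and sets $C_0 = S, C_1, C_2, \ldots \subseteq S$, each containing $e$, such that:
\begin{itemize}
\item[(B1)] every $C_n$ belongs to every idempotent ultrafilter on $S$;
\item[(B2)] if $k \leq n$, $t \in C_k$, $t' \in C_n$, and $F_k t \cap F_n t' \neq \emptyset$, then $t = gt'$ for some $g \in C_k$ with $F_k g \subseteq F_n$; moreover, $g = e$ if $k = n$.
\end{itemize}
A set $F_k t$ with $t \in C_k$ is a \emph{block of level $k$}. It is an \emph{outer block} if $t \neq e$. For $n \geq 1$, we call $Z_n = F_n \setminus F_{n-1}$ the \emph{$n$th shell}.
\end{definition}

On $\N_0$, the sets $F_n = \{0, \ldots, 2^n - 1\}$ and $C_n = 2^n \N_0$ form a block system. Property (B2) is clear. Property (B1) holds because reduction modulo $2^n$ extends to a homomorphism from $\beta \N_0$ to a finite group, which must send idempotents to $0$. The reader who is interested only in the integers can keep this example in mind throughout.

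By (B2), two blocks are either disjoint or nested, and distinct blocks of the same level are disjoint. A block determines its level, by its cardinality, and hence it determines $t$.

\begin{lemma}
\label{lemma_shells}
Every outer block of level $k$ is contained in a shell $Z_n$ with $n > k$. The maximal blocks contained in $Z_n$ are outer, have level less than $n$, and partition $Z_n$.
\end{lemma}

\begin{proof}
An outer block $Q$ of level $k$ is disjoint from $F_k$. The least $n$ for which $Q$ meets $F_n$ therefore exceeds $k$, and (B2) gives $Q \subseteq F_n$. Thus $Q \subseteq Z_n$. For the second statement, a block contained in $Z_n$ omits $e$ and has fewer than $|F_n|$ elements. Every singleton is a block and blocks are disjoint or nested, so the maximal ones partition $Z_n$.
\end{proof}

\section{Colorings with prescribed local structure}
\label{sec_coloring}

In this section, we fix a block system on $S$ and a point $a \in \{0,1\}^S$. The plan is to attach a labeling $\sigma(y) \in \{0,1\}^S$ to every $y \in \{0,1\}^S$ and to define $c$ so that $vc$ is always $\sigma(va)$ or its opposite. The construction leaves one sign free for each finite word. We then choose these signs so that $\sigma(y)$ is sometimes equal to $c$ and sometimes opposite to $c$ on the long blocks where $y$ agrees with $a$.

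\subsection{Coherent labelings}

Let $W_n = \{0,1\}^{F_n}$. If $\omega$ is a $0$-$1$ valued function whose domain contains a block $F_k t$, define $\omega[k,t] \in W_k$ by
\[\omega[k,t](f) = \omega(ft), \qquad f \in F_k.\]
For $u, u' \in W_k$, we write $u \sim u'$ if $u - u'$ is constant.

Suppose that we are given functions $\eps_n : W_n \to \{0,1\}$ for $n \geq 1$. We define maps $\sigma_n : W_n \to W_n$ and $\tau_n : W_n \to \{0,1\}^{Z_n}$ recursively, beginning with $\sigma_0(w) = 0$ for both $w \in W_0$. For $n \geq 1$ and $w \in W_n$, define $\tau_n(w)$ by requiring that
\begin{equation}
\label{eqn_tau}
\tau_n(w)[j,t] = \sigma_j\big(w[j,t]\big) \qquad \text{for every maximal block } F_j t \subseteq Z_n.
\end{equation}
This makes sense by Lemma \ref{lemma_shells}. Then put
\begin{equation}
\label{eqn_sigma}
\sigma_n(w) = \begin{cases} \sigma_{n-1}(w|_{F_{n-1}}) & \text{on } F_{n-1}, \\ \tau_n(w) + \eps_n(w) & \text{on } Z_n. \end{cases}
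\end{equation}
For $y \in \{0,1\}^S$, the words $\sigma_n(y|_{F_n})$ extend one another, and we let $\sigma(y) \in \{0,1\}^S$ be their common extension. Finally, define $c \in \{0,1\}^S$ by
\begin{equation}
\label{eqn_c}
c(e) = 0 \qquad \text{and} \qquad c|_{Z_n} = \tau_n(a|_{F_n}) \quad \text{for } n \geq 1.
\end{equation}
Observe that $\tau_n$ and $c|_{F_n}$ depend only on $\eps_1, \ldots, \eps_{n-1}$.

\begin{lemma}
\label{lemma_coherence}
Let $w \in W_n$, and let $F_k t$ be a block.
\begin{enumerate}
\item If $n \geq 1$ and $F_k t \subseteq Z_n$, then $\tau_n(w)[k,t] \sim \sigma_k(w[k,t])$.
\item If $F_k t \subseteq F_n$, then $\sigma_n(w)[k,t] \sim \sigma_k(w[k,t])$.
\item If $F_k t$ is outer, then $c[k,t] \sim \sigma_k(a[k,t])$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove 1.\ and 2.\ together by induction on $n$. The case $n = 0$ is trivial, so let $n \geq 1$.

To see 1., let $F_j t'$ be the maximal block in $Z_n$ that contains $F_k t$. Then $k \leq j < n$, and by (B2) there is $g \in C_k$ with $t = gt'$ and $F_k g \subseteq F_j$. By \eqref{eqn_tau} and statement 2.\ for the word $w[j,t'] \in W_j$,
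\[\tau_n(w)[k,t] = \sigma_j\big(w[j,t']\big)[k,g] \sim \sigma_k\big(w[j,t'][k,g]\big) = \sigma_k\big(w[k,t]\big).\]

To see 2., note that by (B2) the block $F_k t$ is equal to $F_n$, is contained in $F_{n-1}$, or is contained in $Z_n$. There is nothing to prove in the first case. In view of \eqref{eqn_sigma}, the second case follows from the induction hypothesis and the third follows from 1.

Statement 3.\ follows from Lemma \ref{lemma_shells} and 1., applied to $w = a|_{F_n}$.
\end{proof}

\subsection{Choosing the signs}

Let $w \in W_n$. An \emph{agreement block} of $w$ is an outer block $Q \subseteq F_n$ on which $w = a$. By statements 2.\ and 3.\ of Lemma \ref{lemma_coherence}, the function $\sigma_n(w) - c$ is constant on such a block. We call this constant the \emph{phase} of $Q$. For $i \in \{0,1\}$, let $m_i(w)$ be the greatest level of an agreement block of $w$ with phase $i$, and put $m_i(w) = -1$ if there is no such block.

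We now choose the functions $\eps_n$ recursively, always favoring the phase that is behind. Suppose that $\eps_1, \ldots, \eps_{n-1}$ have been chosen. This determines $\tau_n$, the word $c|_{F_n}$, and the functions $m_0$ and $m_1$ on $W_{n-1}$. Let $w \in W_n$ and $w' = w|_{F_{n-1}}$.
\begin{itemize}
\item If $Z_n$ contains no agreement block of $w$, put $\eps_n(w) = 0$.
\item Otherwise, pick an agreement block $Q \subseteq Z_n$ of $w$ whose level is as large as possible. Let $i = 0$ if $m_0(w') \leq m_1(w')$, and let $i = 1$ if not. By statements 1.\ and 3.\ of Lemma \ref{lemma_coherence}, the function $\tau_n(w) - c$ is constant on $Q$. Choose $\eps_n(w)$ so that $\tau_n(w) + \eps_n(w) - c = i$ on $Q$. Then $Q$ has phase $i$.
\end{itemize}
From now on, $\sigma$ and $c$ are the objects that result from these choices.

\begin{example}
Let $S = \N_0$ with the dyadic block system, and let $a$ be identically $1$. The signs $\eps_n(a|_{F_n})$ are $0, 1, 0, 1, \ldots$, and
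\[\sigma(a) = 0\ 0\ 11\ 0011\ 11001100 \cdots, \qquad c = 0\ 0\ 00\ 0011\ 00110011 \cdots.\]
Thus $\sigma(a)$ is a generalized Morse sequence which equals $c$ on the odd-numbered shells and is opposite to $c$ on the even-numbered ones.
\end{example}

\begin{lemma}
\label{lemma_both_phases}
Suppose that $y \in \{0,1\}^S$ agrees with $a$ on outer blocks of arbitrarily high level. For each $i \in \{0,1\}$, the set
\[\big\{ s \in S : y(s) = a(s) \text{ and } \sigma(y)(s) = c(s) + i \big\}\]
is thick.
\end{lemma}

\begin{proof}
Write $y_n = y|_{F_n}$. An agreement block of $y_n$ is also an agreement block of $y_{n+1}$, and it has the same phase. The sequences $m_0(y_n)$ and $m_1(y_n)$ are therefore non-decreasing. By assumption, at least one of them is unbounded. Every finite subset of $S$ lies in $F_k$ for all large $k$, so it suffices to show that both are unbounded.

Suppose instead that $m_i(y_n) \leq m$ for all $n$. Then there is $n_0$ such that $m_{i+1}(y_n) > m$ for all $n \geq n_0$, where $i+1$ is computed modulo $2$. Choose an outer block of level $k > \max(m, n_0)$ on which $y = a$. By Lemma \ref{lemma_shells}, it lies in a shell $Z_n$ with $n > k$. Since
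\[m_i(y_{n-1}) \leq m < m_{i+1}(y_{n-1}),\]
the sign $\eps_n(y_n)$ was chosen to give phase $i$ to an agreement block of $y_n$ of level at least $k$. Hence $m_i(y_n) \geq k > m$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm_coloring}}

Theorem \ref{mainthm_coloring} is the case $S = \N_0$ of the following result.

\begin{theorem}
\label{thm_coloring}
Suppose that $S$ has a block system, and let $a \in \{0,1\}^S$. There exists $c \in \{0,1\}^S$ such that for all non-principal idempotents $v \in \beta S$ and both $i \in \{0,1\}$, the set
\[H_i = \big\{ s \in S : a(s) = (va)(s) \text{ and } c(s) = (vc)(s) + i \big\}\]
is thick.
\end{theorem}

\begin{proof}
Let $c$ be the coloring constructed above. Let $v$ be a non-principal idempotent, and put $y = va$ and $d = vc$. Since $v$ is idempotent, $vy = y$.

Fix $n$. For $t \in C_n$ and $\omega \in \{0,1\}^S$, the word $\omega[n,t]$ is the restriction of $t\omega$ to $F_n$. The set $C_n \setminus \{e\}$ belongs to $v$ by (B1). Applying Lemma \ref{lemma_ultrafilters} to the identities $va = y$, $vy = y$, and $vc = d$, we find $t \in C_n \setminus \{e\}$ such that
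\[a[n,t] = y|_{F_n}, \qquad y[n,t] = y|_{F_n}, \qquad c[n,t] = d|_{F_n}.\]
The first two equations show that $y$ agrees with $a$ on the outer block $F_n t$. The first and third, together with statement 3.\ of Lemma \ref{lemma_coherence}, show that
\[d|_{F_n} = c[n,t] \sim \sigma_n\big(a[n,t]\big) = \sigma(y)|_{F_n}.\]

Since $n$ was arbitrary, $y$ satisfies the hypothesis of Lemma \ref{lemma_both_phases}, and there is a constant $\delta \in \{0,1\}$ such that $d = \sigma(y) + \delta$ on all of $S$. Therefore
\[H_i = \big\{ s \in S : y(s) = a(s) \text{ and } \sigma(y)(s) = c(s) + i + \delta \big\},\]
which is thick by Lemma \ref{lemma_both_phases}.
\end{proof}

\section{The splitting of sets of recurrence}
\label{sec_splitting}

\subsection{Proof of Theorem \ref{mainthm_universal}}

The argument below follows the pattern of \cite[Section 5.1]{BDGL}: we localize, find a syndetic set in a minimal system, and carry it back along a thick set. The difference is that there are now two thick sets to choose from. Theorem \ref{mainthm_universal} is the case $S = \N_0$.

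\begin{theorem}
\label{thm_universal}
Suppose that $S$ has a block system. Every $A \subseteq S$ has a partition $A = A_1 \cup A_2 \cup \cdots$ such that $\Lambda(x,A_i) = \Lambda(x,A)$ for all minimal $S$-systems $X$, all $x \in X$, and all $i \in \N$.
\end{theorem}

\begin{proof}
It suffices to find a partition into two such pieces. Indeed, we can then split the second piece, split the second piece of the result, and so on. Since $\Lambda(x,\cdot)$ is monotone, any elements of $A$ that are left over may be added to $A_1$.

Let $a = 1_A$, let $c$ be given by Theorem \ref{thm_coloring}, and put
\[A^{(i)} = \{s \in A : c(s) = i\}, \qquad i \in \{0,1\}.\]
Let $X$ be a minimal $S$-system, $x \in X$, and $z \in \Lambda(x,A)$. Let $U$ be an open set containing $z$. We must show that $A^{(i)} \cap R(x,U)$ is piecewise syndetic for both $i$.

Choose an open set $V$ with $z \in V \subseteq \overline{V} \subseteq U$. The set $A \cap R(x,V)$ is piecewise syndetic, so it belongs to an ultrafilter $q$ in some minimal left ideal $L$. The set $Lx$ is non-empty, closed, and $S$-invariant, so it is equal to $X$. It follows that $\{p \in L : px = x\}$ is a non-empty closed subsemigroup of $\beta S$. Let $v$ be an idempotent in it. Then $qv = q$, and $v$ is non-principal because finite sets are not piecewise syndetic.

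Consider the point
\[\xi = v(x,a,c) = (x, va, vc) \in X \times \{0,1\}^S \times \{0,1\}^S.\]
It is uniformly recurrent because $v$ is minimal. Since $qv = q$, we have $q\xi = (qx, qa, qc)$. Here $qx \in \overline{V} \subseteq U$ because $R(x,V) \in q$, and $qa \in [1]$ because $A \in q$. Putting $j = (qc)(e)$, we see that $q\xi$ lies in the open set $U \times [1] \times [j]$. The set
\[B = R\big(\xi,\ U \times [1] \times [j]\big) = \big\{ s \in S : sx \in U,\ (va)(s) = 1,\ (vc)(s) = j \big\}\]
therefore belongs to $q$. In particular, it is non-empty, and so it is syndetic.

Let $i \in \{0,1\}$, and let $H_{i-j}$ be the thick set from Theorem \ref{thm_coloring}. Every $s \in B \cap H_{i-j}$ satisfies $sx \in U$, $a(s) = 1$, and $c(s) = j + (i-j) = i$. Thus
\[B \cap H_{i-j} \subseteq A^{(i)} \cap R(x,U).\]
The set on the left is piecewise syndetic, and hence so is the set on the right.
\end{proof}

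\subsection{Proof of Theorem \ref{mainthm_splitting}}
\label{sec_proof_A}

The deduction is conveniently phrased in the family algebra of \cite{BDGL}. For upward closed families $\mathcal{F}$ and $\mathcal{G}$ of subsets of $\N$, the \emph{dual} $\mathcal{F}^*$ consists of the sets that meet every member of $\mathcal{F}$, and the \emph{family meet} is
\[\mathcal{F} \curlywedge \mathcal{G} = \big\{ A \subseteq \N : A \cap B \in \mathcal{G} \text{ for all } B \in \mathcal{F}^* \big\}.\]
Recall that $(\mathcal{F}^*)^* = \mathcal{F}$. We denote by $\PS$ the family of piecewise syndetic subsets of $\N$.

Let $\mathcal{C}$ be any class of triples $(X,x,z)$ in which $X$ is a minimal $\N_0$-system and $x, z \in X$. Let $\mathcal{R}_{\mathcal{C}}$ be the family of subsets of $\N$ that contain $\N \cap R(x,U)$ for some $(X,x,z) \in \mathcal{C}$ and some open $U \ni z$. The class of all triples gives $\mathcal{R}_{\mathcal{C}}^* = \dT$, and the class of triples with $z = x$ gives $\mathcal{R}_{\mathcal{C}}^* = \dcT$.

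\begin{theorem}
\label{thm_meet_splits}
For every class $\mathcal{C}$, each member of $\mathcal{R}_{\mathcal{C}}^* \curlywedge \PS$ can be partitioned into infinitely many members of $\mathcal{R}_{\mathcal{C}}^* \curlywedge \PS$.
\end{theorem}

\begin{proof}
By the definitions, $A \in \mathcal{R}_{\mathcal{C}}^* \curlywedge \PS$ if and only if $z \in \Lambda(x,A)$ for all $(X,x,z) \in \mathcal{C}$. This condition passes to every piece of the partition in Theorem \ref{mainthm_universal}.
\end{proof}

The last ingredient is the following theorem of Glasscock and Le.

\begin{theorem}[{\cite[Theorem F]{GL}}]
\label{thm_GL}
Let $(X,T)$ be a minimal system, $x \in X$, $U \subseteq X$ be non-empty and open, and $A \subseteq \N$. If $A \in \dT$, or if $A \in \dcT$ and $x \in U$, then $A \cap R(x,U)$ is piecewise syndetic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainthm_splitting}]
Theorem \ref{thm_GL} says that $\dT \subseteq \dT \curlywedge \PS$ and $\dcT \subseteq \dcT \curlywedge \PS$. The reverse inclusions hold because piecewise syndetic sets are non-empty. Thus
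\[\dT = \dT \curlywedge \PS \qquad \text{and} \qquad \dcT = \dcT \curlywedge \PS,\]
and Theorem \ref{thm_meet_splits} applies to both families.
\end{proof}

\section{Countable groups}
\label{sec_groups}

Throughout this section, $G$ is a countably infinite group. Two things are needed for Theorem \ref{mainthm_groups}: a block system on $G$ and an analogue of Theorem \ref{thm_GL}.

\subsection{Block systems from distal points}

\begin{lemma}
\label{lemma_group_blocks}
If $G$ has a free distal point, then $G$ has a block system.
\end{lemma}

\begin{proof}
Let $x$ be a distal point with trivial stabilizer in a $G$-system $X$. Give $G$ the topology induced by the map $s \mapsto sx$, and let $\mathcal{D}$ be the Boolean algebra of clopen subsets of $G$. It is invariant under left translations. We make two observations.

First, if $e \in C \in \mathcal{D}$, then $C$ belongs to every idempotent $v \in \beta G$. Indeed, $vx$ lies in $\overline{Gx}$ and is proximal to $x$, so $vx = x$. The set $C$ contains $R(x,O)$ for some open $O \ni x$, and $R(x,O) \in v$.

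Second, for every finite $K \subseteq G$, there is $C \in \mathcal{D}$ containing $e$ such that $gC \cap C = \emptyset$ for all $g \in K \setminus \{e\}$. Indeed, there is an open $O \ni x$ with $gO \cap O = \emptyset$ for all such $g$. Choose a continuous $\varphi : X \to [0,1]$ that vanishes at $x$ and equals $1$ off $O$, and choose $r \in (0,1)$ outside the countable set $\varphi(Gx)$. Then $C = \{s : \varphi(sx) < r\}$ is as required.

Enumerate $G$, and put $F_0 = \{e\}$ and $C_0 = G$. Suppose that $F_k$ and $C_k \in \mathcal{D}$ have been defined for $k < n$ and satisfy (B2) at these levels. Let $F$ consist of $F_{n-1}$ and the first element of $G$ not in $F_{n-1}$. Let $F_n$ be the union of all blocks of level less than $n$ that meet $F$. This is a finite set containing $F$. Since these blocks are disjoint or nested, any block of level less than $n$ that meets $F_n$ is contained in $F_n$.

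Put $K = F_n^{-1} F_n$. Choose $C_n \in \mathcal{D}$ containing $e$ such that
\begin{itemize}
\item[(i)] $gC_n \cap C_n = \emptyset$ for all $g \in K \setminus \{e\}$, and
\item[(ii)] for all $t' \in C_n$, $g \in K$, and $k < n$, we have $gt' \in C_k$ if and only if $g \in C_k$.
\end{itemize}
The second observation gives (i). For (ii), intersect with the finitely many sets $g^{-1}C_k$ or $G \setminus g^{-1}C_k$, in each case taking the one that contains $e$.

To check (B2), suppose that $k \leq n$, $t \in C_k$, $t' \in C_n$, and $F_k t \cap F_n t' \neq \emptyset$. Then $t = gt'$ for some $g \in K$, and $F_k g$ meets $F_n$. If $k = n$, then $g = e$ by (i). If $k < n$, then $g \in C_k$ by (ii), so $F_k g$ is a block that meets $F_n$ and is therefore contained in it. This completes the recursion. Property (B1) follows from the first observation.
\end{proof}

\subsection{Visits along piecewise syndetic sets}

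The next lemma is a relative form of the interpolation theorems for non-piecewise syndetic sets of Glasner and Weiss \cite{GW} and of Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ}. Theorem \ref{thm_group_ps} is the group version of Theorem \ref{thm_GL}; see also \cite[Proposition 5.8]{LY}, where sets of pointwise recurrence in groups are shown to be piecewise syndetic. We include proofs for completeness. No distal point is needed here.

\begin{lemma}
\label{lemma_avoid}
Let $X$ be a minimal, metrizable $G$-system and $x \in X$. If $E \subseteq G \setminus \{e\}$ is not piecewise syndetic, then there is $b \in \{0,1\}^G$ such that $b(e) = 1$, $b$ vanishes on $E$, and $(x,b)$ is uniformly recurrent.
\end{lemma}

\begin{proof}
The set $D = E \cup \{e\}$ is not piecewise syndetic. Write it as an increasing union of finite sets $D_1 \subseteq D_2 \subseteq \cdots$ containing $e$. Let $O_1 \supseteq O_2 \supseteq \cdots$ be a base of open neighborhoods of $x$, and let $\Omega_n$ be the clopen set of all $\omega \in \{0,1\}^G$ that equal $1$ at $e$ and vanish on $D_n \setminus \{e\}$.

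We define finite sets $P_n, K_n \subseteq G$ and sets $Y_n \subseteq R(x,O_n)$ recursively. Put
\[P_n = D_n \cup \bigcup_{j < n} K_j K_j^{-1} D_n.\]
Let $Y_n$ be a maximal subset of $R(x,O_n)$ for which the sets $P_n t$, $t \in Y_n$, are pairwise disjoint. By maximality, $Y_n$ meets $P_n^{-1} P_n r$ for every $r \in R(x,O_n)$, so $Y_n$ is syndetic. Choose a finite set $M_n$ such that every $M_n g$ meets $Y_n$. Since $D$ is not piecewise syndetic, the set $\{g' : P_n M_n g' \cap D = \emptyset\}$ is syndetic. Choose a finite set $M_n'$ such that every $M_n' g$ meets it, and put $K_n = P_n M_n M_n'$. Then
\begin{equation}
\label{eqn_window}
\text{for all } g, h \in G, \text{ there is } t \in Y_n \text{ with } P_n t \subseteq K_n g \setminus Dh.
\end{equation}
Indeed, take $g' \in M_n' g h^{-1}$ with $P_n M_n g' \cap D = \emptyset$, and then take $t \in Y_n \cap M_n g' h$.

Fix $N \in \N$. For $n = N, N-1, \ldots, 1$ in turn, define
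\[Y_n^N = \big\{ t \in Y_n : P_n t \cap D_m t' = \emptyset \text{ whenever } n < m \leq N \text{ and } t' \in Y_m^N \big\}.\]

\begin{clm}
For all $n \leq N$ and $g \in G$, the set $Y_n^N$ meets $K_n g$.
\end{clm}

Consider the sets $D_m t'$ with $n < m \leq N$ and $t' \in Y_m^N$. If $K_n g$ meets none of them, the Claim follows from \eqref{eqn_window} with any $h$, because $t \in P_n t$. Otherwise, choose one that it meets, with $m$ as small as possible. Then $K_n g \subseteq K_n K_n^{-1} D_m t' \subseteq P_m t'$. By the choice of $Y_m$ and the definition of $Y_m^N$, the set $P_m t'$ meets no other set under consideration whose index is at least $m$. So $D_m t' \subseteq Dt'$ is the only one that $K_n g$ meets, and the Claim follows from \eqref{eqn_window} with $h = t'$.

Let $b_N$ be the indicator function of $\bigcup_{n \leq N} Y_n^N$. The sets $D_n t$, indexed by the pairs $(n,t)$ with $n \leq N$ and $t \in Y_n^N$, are pairwise disjoint, and $t \in D_n t$. Hence $t b_N \in \Omega_n$ for every such pair. By the Claim, for all $n \leq N$ and $g \in G$, there is $t \in K_n g$ with $t(x,b_N) \in O_n \times \Omega_n$. For fixed $n$ and $g$, this is a closed condition on $b_N$. If $b'$ is a cluster point of the sequence $(b_N)$, it follows that each of the sets
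\[R\big((x,b'),\ O_n \times \Omega_n\big), \qquad n \in \N,\]
is syndetic. These sets decrease with $n$. By Lemma \ref{lemma_ultrafilters} and the compactness of a minimal left ideal, they all belong to one minimal ultrafilter $p$. The point $p(x,b')$ is uniformly recurrent and lies in $\overline{O_n} \times \Omega_n$ for every $n$. Thus $px = x$, and $b = pb'$ has the required properties.
\end{proof}

\begin{theorem}
\label{thm_group_ps}
Let $X$ be a minimal $G$-system, $x \in X$, and $U \subseteq X$ be non-empty and open. If $A \subseteq G$ is dynamically thick, or if $A \subseteq G \setminus \{e\}$ is a set of pointwise recurrence and $x \in U$, then $A \cap R(x,U)$ is piecewise syndetic.
\end{theorem}

\begin{proof}
By passing to a factor and shrinking $U$, we may assume that $X$ is metrizable. Suppose that $E = A \cap R(x,U)$ is not piecewise syndetic. Since $R(x,U)$ is syndetic, there is $s_0 \in R(x,U) \setminus E$. In the case of pointwise recurrence, we take $s_0 = e$.

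The set $E s_0^{-1}$ is not piecewise syndetic and omits $e$. Let $b$ be given by Lemma \ref{lemma_avoid} for this set and the point $s_0 x$. The point $\xi = s_0^{-1}(s_0 x, b) = (x, s_0^{-1} b)$ is uniformly recurrent, and
\[R\big(\xi,\ U \times [1]\big) = \big\{ s \in R(x,U) : b(s s_0^{-1}) = 1 \big\}.\]
This set contains $s_0$ and is disjoint from $E$, and hence from $A$. So $A$ misses the set of visit times of $\xi$ to a non-empty open subset of the minimal system $\overline{G\xi}$. When $s_0 = e$, that open set contains $\xi$. In either case, the assumption on $A$ is contradicted.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm_groups}}

\begin{proof}[Proof of Theorem \ref{mainthm_groups}]
By Lemma \ref{lemma_group_blocks}, the group $G$ has a block system. The analogues of Theorems \ref{mainthm_universal} and \ref{mainthm_coloring} are then Theorems \ref{thm_universal} and \ref{thm_coloring}.

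By Theorem \ref{thm_group_ps}, a set $A \subseteq G$ is dynamically thick if and only if $\Lambda(x,A) = X$ for all minimal $G$-systems $X$ and all $x \in X$. Likewise, $A \subseteq G \setminus \{e\}$ is a set of pointwise recurrence if and only if $x \in \Lambda(x,A)$ for all such $X$ and $x$. Both conditions pass to every piece of the partition in Theorem \ref{thm_universal}.
\end{proof}

\section{Open directions}
\label{sec_open}

We close with three questions that our method does not settle.

\subsection{Groups without distal points}

The signs $\eps_n(w)$ are chosen by comparing $w$ with $a$ on $F_n$, so the construction has to know where the origin lies inside a block. Property (B1) guarantees that localization does not disturb this information, and it is the only reason that we need a distal point.

\begin{question}
Do the families of dynamically thick sets and sets of pointwise recurrence have the splitting property in every countably infinite group?
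\end{question}

By Theorem \ref{thm_group_ps} and the proof of Theorem \ref{thm_universal}, the answer is positive for any group that satisfies the conclusion of Theorem \ref{thm_coloring}.

\subsection{Pointwise recurrence for distal systems}

Koutsogiannis, Le, Moreira, Pavlov, and Richter posed the splitting problem for distal systems.

\begin{question}[{\cite[Section 7]{KLMPR}}]
\label{quest_distal}
Does the family of sets of pointwise recurrence for distal systems have the splitting property?
\end{question}

Theorem \ref{thm_meet_splits} splits those sets that have piecewise syndetic intersection with $R(x,U)$ for every minimal distal system and every neighborhood $U$ of every point $x$. This does not answer Question \ref{quest_distal}. Every IP set is a set of pointwise recurrence for distal systems \cite[Proposition 3.10]{HKM}, and IP sets need not be piecewise syndetic, so there is no distal analogue of Theorem \ref{thm_GL}.

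\subsection{Splitting along intervals}

The classical splittings are constant on long intervals, whereas our coloring oscillates at every scale. We do not know whether this is necessary.

\begin{question}
Let $A \subseteq \N$ be dynamically thick. Is there a partition of $\N$ into consecutive intervals $I_1, I_2, \ldots$ with $|I_n| \to \infty$ such that $A \cap \bigcup_n I_{2n}$ and $A \cap \bigcup_n I_{2n-1}$ are both dynamically thick?
\end{question}

\end{document}
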